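\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Pc}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\bn}{\mathbf n}
\newcommand{\hp}{\tfrac{\pi}{2}}
\newcommand{\qp}{\tfrac{\pi}{4}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Vortex tubes and periodic orbits of the ABC flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the Arnold-Beltrami-Childress (ABC) flow
\begin{align*}
\dot x&=A\sin z+C\cos y\\
\dot y&=B\sin x+A\cos z\\
\dot z&=C\sin y+B\cos x
\end{align*}
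with $A,B,C>0$ has an elliptic periodic orbit on the torus, with rotation vector parallel to $(1,0,0)$, whenever $B\le A+C$. For $A=B=C=1$, and for almost all other parameters in this range, the orbit is enclosed by invariant tubes of ballistic orbits. It follows that the flow with $A=B=C=1$ enhances KPP front speeds and the effective diffusivity at the maximal rate in every direction. The first of these two consequences settles a question of Xin, Yu, and Zlato\v s.
\end{abstract}

\section{Introduction}

The Arnold-Beltrami-Childress (ABC) flows
\[
u(x,y,z)=(A\sin z+C\cos y,\ B\sin x+A\cos z,\ C\sin y+B\cos x)
\]
are steady Euler flows on $\T^3$, where $\T=\R/2\pi\mathbb Z$. We study the system $\dot X=u(X)$. It is integrable if a parameter vanishes, and translations by $\pi$ change the signs of the parameters, so we assume $A,B,C>0$. The computations of Dombre et al.\ \cite{D} show a chaotic region together with six ``principal vortices'', in which particles move ballistically along the coordinate axes.

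Xin, Yu, and Zlato\v s \cite{XYZ} proved that for $A=B=C=1$ (the 1-1-1 flow) there are orbits which are periodic up to a shift by $2\pi$ along a coordinate axis. Kao, Liu, and Xin \cite{KLX} later gave a quantitative construction. Orbits of this kind are also known when one parameter is small \cite{MXYZ}, when two are small \cite{SL}, and, by a computer-assisted proof, for $B=C=1$ and $A=0.1,0.2,\dots,1$ \cite{BL}. Invariant tori have been obtained near the integrable cases \cite{HZD}. It was left open in \cite{XYZ} whether the 1-1-1 flow has whole tubes of ballistic orbits, and whether it speeds up KPP fronts linearly.

We answer both questions, and we extend the theorem of \cite{XYZ} to the parameter range
\[
\Pc=\{(A,B,C)\,|\,A,B,C>0,\ B\le A+C\}.
\]

\begin{theo}\label{T1}
For each $(A,B,C)\in\Pc$ there are $t_0>0$ and a solution $X=(x,y,z)$ of the ABC system such that for all $t\in\R$,
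\[
X(t+t_0)=X(t)+(2\pi,0,0)\qquad\text{and}\qquad \dot x(t)\ge\min\{A,C\}.
\]
This solution depends analytically on the parameters. It is elliptic, that is, its linearized return map is conjugate to a rotation.
\end{theo}

By a {\it vortex tube} in the $x$ direction we mean a compact invariant solid torus in $\T^3$, with non-empty interior, such that $\dot x>0$ on it and $y,z$ stay bounded along the lift of each of its orbits to $\R^3$.

\begin{theo}\label{T2}
There is a real analytic function $F$ on $\Pc$, with $F(1,1,1)\ne0$, such that the following hold whenever $F(A,B,C)\ne0$.
\begin{enumerate}
\item[(i)] Each neighborhood of the orbit from Theorem \ref{T1} contains a vortex tube in the $x$ direction which encloses the orbit.
\item[(ii)] There is a Lipschitz function $w$ on $\T^3$ with $u\cdot\nabla w=0$ and $\int_{\T^3}uw=(m,0,0)$ for some $m>0$.
\end{enumerate}
In particular, (i) and (ii) hold for the 1-1-1 flow, for all nearby parameters, and for all parameters in $\Pc$ outside a relatively closed set of measure zero.
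\end{theo}

{\it Remarks.} 1. If $(x,y,z)$ is a solution for $(A,B,C)$, then $(y,z,x)$ is a solution for $(B,C,A)$. Hence the same results hold in the $y$ direction if $C\le A+B$, and in the $z$ direction if $A\le B+C$. The map $X(t)\mapsto X(-t)-(\pi,\pi,\pi)$ gives the opposite directions. So there are elliptic ballistic orbits in all six directions if $A,B,C$ satisfy the triangle inequalities, and in at least four directions for any $A,B,C>0$. The 1-1-1 flow has vortex tubes in all six directions, and in particular it is not ergodic.\smallskip

2. The condition $B\le A+C$ cannot be replaced by $B\le\mu(A+C)$ with any $\mu>1$. This follows from the next statement, a standard use of the twist theorem (cf.\ \cite{HZD}).

\begin{prop}\label{P1}
If $B>C>0$ and $A>0$ is small enough, then $x(t)$ is bounded along every solution.
\end{prop}

3. We do not determine the exact range of $B>A+C$ in which ballistic orbits persist. We also do not decide whether tubes exist when $F=0$, that is, when the orbit has a low order resonance or zero twist.\smallskip

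4. The proofs use no numerical integration. The numbers in Section \ref{S3} come from evaluating explicit polynomials and geometric series, and can be checked by hand.

\medskip

\noindent{\bf Applications to combustion models.}
Fix a unit vector $\bn$. Let $s_T(\bn,K)$ be the turbulent flame speed in direction $\bn$ for the G-equation $G_t+Ku\cdot\nabla G+s_l|\nabla G|=0$, where $s_l>0$. By \cite{XY},
\[
\lim_{K\to\infty}\frac{s_T(\bn,K)}K=\max_{\dot X=u(X)}\ \limsup_{t\to\infty}\frac{\bn\cdot X(t)}t,
\]
so one ballistic orbit is enough for linear growth.

More is needed for the equation
\[
T_t+Ku\cdot\nabla T=\Delta T+f(T)
\]
with a KPP reaction $f$. Let $c^*(\bn,K)$ be its minimal front speed, and let $D(\bn,K)$ be the effective diffusivity of the same equation with $f=0$. Zlato\v s \cite[Theorems 1.1, 1.2, and Remark 3 after Theorem 1.1]{Z} proved that $c^*/K$ and $D/K^2$ have finite limits as $K\to\infty$. These limits are positive if and only if there is $w\in H^1(\T^3)$ with $u\cdot\nabla w=0$ and $\int(u\cdot\bn)w\ne0$. Theorems \ref{T1} and \ref{T2} and Remark 1 therefore give the following.

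\begin{cor}
If $A,B,C$ satisfy the triangle inequalities, then $\lim_{K\to\infty}s_T(\bn,K)/K>0$ for every $\bn$. For $A=B=C=1$, and for almost every triple satisfying the triangle inequalities, we also have
\[
\lim_{K\to\infty}\frac{c^*(\bn,K)}K>0\qquad\text{and}\qquad\lim_{K\to\infty}\frac{D(\bn,K)}{K^2}>0
\]
for every $\bn$.
\end{cor}

\section{Proof of Theorem \ref{T1}}\label{S2}

As in \cite{XYZ}, we construct a quarter of the orbit and complete it by reflections. As in \cite{MXYZ}, we use the ballistic coordinate as the independent variable. The quarter orbit is found by continuation in the parameters, and the estimates which allow this also give ellipticity.

Put $p=-y$, $q=z-\hp$, and $U=\dot x=C\cos p+A\cos q$. Where $U>0$, the system becomes (with $'=d/dx$)
\begin{equation}\label{sys}
p'=-P,\qquad q'=Q,\qquad P=\frac{B\sin x-A\sin q}{U},\qquad Q=\frac{B\cos x-C\sin p}{U}.
\end{equation}
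Along any solution we have $U'=CP\sin p-AQ\sin q$ and
\begin{equation}\label{id}
(UP)'=C(Q\cos p+\sin p),\qquad (UQ)'=-A(P\cos q+\sin q).
\end{equation}
Call a solution on $[0,\hp]$ {\it admissible} if $q(0)=p(\hp)=0$ and $0\le P,Q\le1$. Such a solution has $P(0)=Q(\hp)=0$ and
\begin{equation}\label{box}
0\le p\le\hp-x,\qquad 0\le q\le x,\qquad U\ge C\sin x+A\cos x\ge\min\{A,C\}.
\end{equation}
Its {\it mirror image} $x\mapsto(q(\hp-x),p(\hp-x))$ is admissible for the parameters $(C,B,A)$.

In Steps 1 and 2 we fix $(A,B,C)\in\Pc$ and an admissible solution. We write
\[
p_0=p(0),\qquad q_1=q(\hp),\qquad c=\cos p_0,\qquad r=\frac AC,\qquad \beta=\frac A{A+C}.
\]

\step1 We start with a priori bounds. Let
\[
h(s)=\cos s+\sin s-1,\qquad H(s)=\int_0^sh=1+\sin s-\cos s-s .
\]
On $[0,\hp]$ the function $h$ is concave, non-negative, and symmetric about $\qp$. Also $H(\hp)=2-\hp$, and
\begin{equation}\label{H}
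H(s)\le0.32\,s\le\tfrac34H(\hp)\,s .
\end{equation}
Indeed, the maximum of $H(s)-0.32s$ is attained at $0$ or at the larger root $s_*>1.15$ of $h(s)=0.32$, and its value at $s_*$ is $1+\sqrt{2-1.32^2}-1.32s_*<0$.

\begin{lem}\label{L1}
(i) We have $P,Q<1$ on $[0,\hp]$. Moreover, $P'(0)>0$ and $P>0$ on $(0,\hp]$, while $Q'(\hp)<0$ and $Q>0$ on $[0,\hp)$.

(ii) We have $UQ\ge Ap$, and $I=U(0)Q(0)/A$ satisfies $I-p_0\ge\max\{H(q_1),\beta H(p_0)\}$.
\end{lem}

{\it Proof.} (i) By \eqref{id}, $UP$ is non-decreasing. If $(UP)'(0)=0$, then $p_0=Q(0)=0$ and so $B=0$, which is false. This proves the positivity claims for $P$, and the mirror image gives those for $Q$. Since $\cos p\ge\sin x$ and $B\le A+C$,
\[
U(1-P)\ge A(\cos q+\sin q-\sin x).
\]
So $P<1$ for $x<\hp$, and by mirroring $Q<1$ for $x>0$. Hence $0<q_1<\hp$, and the same inequality gives $P(\hp)<1$. By mirroring, $Q(0)<1$.

(ii) We have $P\cos q+\sin q\ge P+h(q)$ because $P\le1$. Integrating \eqref{id} gives $UQ\ge Ap$ and
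\[
I-p_0\ge\int_0^{\pi/2}h(q)\,dx\ge\int_0^{\pi/2}h(q)Q\,dx=H(q_1).
\]
Next, $UP'=CQ\cos p+C(1-P^2)\sin p+APQ\sin q\ge0$. So $p$ is concave, and $p\ge p_0(1-2x/\pi)$. Since $Q\ge\beta p$, we get $q\ge\beta p_0x(1-x/\pi)$. Concavity of $h$ and $q\le x$ give $h(q)\ge qh(x)/x$. Thus, by \eqref{H},
\[
I-p_0\ge\beta p_0\int_0^{\pi/2}\Big(1-\frac x\pi\Big)h(x)\,dx=\tfrac34\beta p_0H(\hp)\ge\beta H(p_0).
\]
\qed

The linearization of \eqref{sys} involves the two functions
\[
\kappa=\cos p-Q\sin p,\qquad\hat\kappa=\cos q-P\sin q ,
\]
which are exchanged by mirroring. They may change sign, and the next lemma limits this. Let $\kappa_-=\max\{-\kappa,0\}$.

\begin{lem}\label{L2}
Either $\kappa>0$ on $(0,\hp]$, or else $\hat\kappa\ge0$ on $[0,\hp]$ and
\[
\int_0^{\pi/2}\frac{\kappa_-}{\cos^2p}\,dx<0.45 .
\]
\end{lem}

{\it Proof.} Let $M=(B\sin p_0-Ac)/C$. From $\cos q\ge\cos x$ and $p\le p_0$ we get
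\begin{equation}\label{kap}
U\kappa=C+A\cos p\cos q-B\cos x\sin p\ge C(1-M\cos x).
\end{equation}
So the first alternative holds if $M\le1$. Assume from now on that $M>1$.

By the definition of $I$ we have $B=C\sin p_0+AI$. Hence $B\le A+C$ gives $1-\sin p_0\ge r(I-1)$, and so
\begin{equation}\label{c2}
c^2\ge r(I-1)(1+\sin p_0).
\end{equation}
It follows that
\[
M-1=r(I\sin p_0-c)-c^2\le r(1+\sin p_0-c-I)=r\big(H(p_0)-(I-p_0)\big).
\]
Lemma \ref{L1}(ii) and $r(1-\beta)=\beta$ now give
\[
q_1<p_0\qquad\text{and}\qquad M-1\le\beta H(\hp).
\]
If the constant $M$ of the mirror image were also larger than $1$, we would have $p_0<q_1$ as well. So it is at most $1$, and the mirrored form of \eqref{kap} gives $\hat\kappa\ge0$.

We have $U\ge C(c+r)\cos x$, so \eqref{kap} and $\sec x\ge1+x^2/2$ yield $\kappa_-\le(M-1-x^2/2)_+/(c+r)$. Since $\cos p\ge c$, it follows that
\begin{equation}\label{neg}
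\int_0^{\pi/2}\frac{\kappa_-}{\cos^2p}\,dx\le\frac{2\sqrt2}3\,\frac{(M-1)^{3/2}}{c^2(c+r)}\le\frac{2\sqrt2}3\,H(\hp)^{3/2}\,\frac{\beta^{3/2}}{c^2(c+r)} .
\end{equation}

We claim that $c^2+2cr\ge r$. If $p_0\le1$, this follows from $2\cos1>1$. If $p_0>1$, then \eqref{c2} and $I\ge p_0$ give
\[
c^2+2cr\ge r\big[(p_0-1)(1+\sin p_0)+2\cos p_0\big].
\]
The bracket is increasing in $p_0\in[1,\hp]$, so it is at least $2\cos1$. This proves the claim.

With $s=\sqrt\beta$, the claim gives $c+r\ge\sqrt{r(1+r)}=s/(1-s^2)$, and then $c\ge s/(1+s)$. So the last fraction in \eqref{neg} is at most $(1+s)^3(1-s)\le\frac{27}{16}$. Finally, $\frac{2\sqrt2}3\cdot\frac{27}{16}\,(2-\hp)^{3/2}=0.447\ldots$
\qed

\step2 We next study the linearized system
\[
U\,\delta p'=-CP\sin p\;\delta p+A\hat\kappa\,\delta q,\qquad U\,\delta q'=-C\kappa\,\delta p+AQ\sin q\;\delta q .
\]
Let $\Phi$ be the matrix which maps $(\delta p,\delta q)(0)$ to $(\delta p,\delta q)(\hp)$.

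\begin{lem}\label{L3}
We have $\Phi_{11},\Phi_{12},\Phi_{22}>0$ and $\Phi_{21}<0$.
\end{lem}

{\it Proof.} Write $(\delta p,\delta q)=\rho(\cos\theta,-\sin\theta)$ with $\rho>0$. Then $U\theta'=R(x,\theta)$, where
\begin{align*}
R&=C\kappa\cos^2\theta+A\hat\kappa\sin^2\theta+(CP\sin p+AQ\sin q)\sin\theta\cos\theta\\
&=C\cos p\cos^2\theta+A\cos q\sin^2\theta+(C\sin p\cos\theta-A\sin q\sin\theta)(P\sin\theta-Q\cos\theta).
\end{align*}
Let $\theta_1$ and $\theta_2$ be the solutions with $\theta_1(0)=0$ and $\theta_2(0)=-\hp$. They correspond to the two columns of $\Phi$.

The angle $\bar\theta=\arg(Q+iP)$ runs from $0$ to $\hp$. By \eqref{id} and Lemma \ref{L1}(i),
\[
U\bar\theta'-R(x,\bar\theta)=\frac{CQ(1-P^2+Q^2)\sin p+AP(1+P^2-Q^2)\sin q}{P^2+Q^2}>0 .
\]
Hence $\theta_1<\bar\theta\le\hp$ on $(0,\hp]$.

We now show that $\theta_1(\hp)>0$. This is clear in the first case of Lemma \ref{L2}, because $R(x,0)=C\kappa$. In the second case $R(x,-\hp)=A\hat\kappa\ge0$, so $\theta_1>-\hp$. Thus $S=U\tan\theta_1/(C\cos^2p)$ is finite, $S(0)=0$, and
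\[
S'=\frac{\kappa+r\hat\kappa\tan^2\theta_1}{\cos^2p}+2SP\sin p\,\Big(\frac CU-\frac1{\cos p}\Big).
\]
As $U\ge C\cos p$, we have $S'\ge\kappa/\cos^2p$ wherever $S\le0$. The function $(\cos p-\sin p)/\cos^2p$ is decreasing in $p$, so for $x>\qp$ the bounds \eqref{box} give
\[
\frac\kappa{\cos^2p}\ge\frac{\sin x-\cos x}{\sin^2x}>0 .
\]
Suppose that $S(\hp)\le0$, and let $x_0\ge0$ be the smallest number such that $S\le0$ on $[x_0,\hp]$. Then $S(x_0)=0$. Also $x_0\le\qp$, because $S'>0$ at any zero of $S$ in $(\qp,\hp]$. Therefore
\[
S(\hp)\ge\int_{\pi/4}^{\pi/2}\frac{\sin x-\cos x}{\sin^2x}\,dx-0.45=\log(1+\sqrt2)-(\sqrt2-1)-0.45>0.01,
\]
a contradiction. So $0<\theta_1(\hp)<\hp$, which means that $\Phi_{11}>0>\Phi_{21}$.

For the mirror image, the $(2,1)$ entry of the corresponding matrix is $-\Phi_{12}/\det\Phi$. Since $\det\Phi>0$, we get $\Phi_{12}>0$.

Finally, the second formula for $R$ shows that $R<U$ when $\theta\in[-\hp,0]$. Hence $\theta_2<x-\hp$ for $x>0$. We also have $\theta_2>\theta_1-\pi$, since $\theta_1-\pi$ is a solution. So $-\pi<\theta_2(\hp)<0$, that is, $\Phi_{22}>0$.
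\qed

\step3 We show that there is exactly one admissible solution for each point of $\Pc$. Consider the solution of \eqref{sys} starting from $(p_0,0)$. We need to solve $p(\hp)=0$, and $\partial p(\hp)/\partial p_0=\Phi_{11}$. By Lemma \ref{L3} and the implicit function theorem, each admissible solution lies on a locally unique branch which is analytic in the parameters. Nearby solutions on this branch are admissible by Lemma \ref{L1}(i). By \eqref{box}, the admissible solutions over a compact subset of $\Pc$ form a compact set. Their number is thus finite and locally constant, and so it is constant on $\Pc$.

To find this number, let $A=C=1$ and let $B$ be small. Any admissible solution has $p_0\le U(0)Q(0)\le B$. At $B=0$ the zero solution has $\Phi_{11}=\cos\qp\ne0$. So there is exactly one small solution with $q(0)=p(\hp)=0$. It equals $\frac B3(\cos x,\sin x)+O(B^2)$ in $C^2$, and hence it is admissible.

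\step4 The system \eqref{sys} is invariant under the reflections
\[
(x,p,q)\mapsto(-x,p,-q)\qquad\text{and}\qquad(x,p,q)\mapsto(\pi-x,-p,q).
\]
These fix the left and right endpoint of the admissible solution, respectively. So it extends to $\R$, with $(p,q)(x+\pi)=-(p,q)(x)$ and $U\ge\min\{A,C\}$. This gives the solution $X$, with $t_0=\int_0^{2\pi}dx/U$.

Define the {\it half return map} by $\Pi(p(0),q(0))=-(p(\pi),q(\pi))$, for solutions near this one. It fixes $(p_0,0)$, and it preserves the flux form $U\,dp\wedge dq$ because $\nabla\cdot u=0$. The return map from $x=0$ to $x=2\pi$ is $\Pi^2$. By the second reflection, $D\Pi(p_0,0)=-J\Phi^{-1}J\Phi$ with $J={\rm diag}(1,-1)$. This matrix has determinant $1$ and trace
\[
-2\,\frac{\Phi_{11}\Phi_{22}+\Phi_{12}\Phi_{21}}{\Phi_{11}\Phi_{22}-\Phi_{12}\Phi_{21}},
\]
which lies in $(-2,2)$ by Lemma \ref{L3}. Its eigenvalues $\lambda,\bar\lambda$ are therefore non-real and of modulus one.
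\qed

\section{Proof of Theorem \ref{T2}}\label{S3}

We use the following form of the KAM theorem. The invariant curves are due to Moser \cite{M}, and their smooth interpolation to Lazutkin \cite{L} and P\"oschel \cite{P}.

\begin{theo}\label{KAM}
Let $\Pi$ be a real analytic planar map which preserves an analytic area form. Suppose that, in a complex coordinate centered at a fixed point,
\[
\Pi(\chi)=\lambda\chi+\gamma\chi^2\bar\chi+O(|\chi|^4),
\]
where $|\lambda|=1$, $\lambda^k\ne1$ for $1\le k\le4$, and $\gamma\ne0$. Then each neighborhood of the fixed point contains a $C^1$ embedded annulus $\Psi(\T\times[0,1])$ around that point, such that the curves $\Psi(\T\times\{s\})$ are invariant for all $s$ in a compact set $\mathcal C\subset(0,1)$ of positive measure.
\end{theo}

In Steps 1--3 we verify the hypotheses for the half return map when $A=B=C=1$. The orbit is then very close to a helix, so we work in a rotating frame.

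\step1 Define $v$ by $p-iq=2ve^{-ix}$, and let $L=-\log(U/2)$. We have $\partial_{\bar v}L=e^{ix}(\sin p-i\sin q)/U$, so \eqref{sys} becomes
\begin{equation}\label{veq}
v'=iG(x,v,\bar v),\qquad G=v+\tfrac12\partial_{\bar v}L-\tfrac14e^L .
\end{equation}
In this frame $\Pi$ is the map $v(0)\mapsto v(\pi)$.

Put $\nu=ve^{i(\pi/4-x)}$. Since $U=2\cos\frac{p+q}2\cos\frac{p-q}2$,
\[
L=-\log\cos\frac{\nu+\bar\nu}{\sqrt2}-\log\cos\frac{\nu-\bar\nu}{\sqrt2\,i}
=|\nu|^2+\frac{|\nu|^4}4+\frac{\nu^4+\bar\nu^4}{24}+\frac{|\nu|^6}9+\frac{|\nu|^2(\nu^4+\bar\nu^4)}{30}+\cdots.
\]
The Taylor coefficients of $-\log\cos$ are non-negative. By the binomial theorem, $L$ and hence $e^L$ are thus power series in $\nu,\bar\nu$ with non-negative coefficients, and they contain only monomials $\nu^j\bar\nu^k$ with $j\equiv k\pmod4$. Write $E=e^{4ix}$, so that $\bar\nu^4=-E\bar v^4$. The terms of $G$ of degree at most five are
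\begin{equation}\label{G5}
\begin{split}
G_5={}&-\tfrac14+\tfrac32v-\tfrac14v\bar v+\tfrac14v^2\bar v-\tfrac1{12}E\bar v^3-\tfrac3{16}v^2\bar v^2+\tfrac1{96}(\bar Ev^4+E\bar v^4)\\
&+\tfrac16v^3\bar v^2-\tfrac1{60}\bar Ev^5-\tfrac1{12}Ev\bar v^4 .
\end{split}
\end{equation}

Let $\W$ be the Banach algebra of functions $\varphi=\sum_{l\in\mathbb Z}\varphi_lE^l$ with norm $\|\varphi\|=\sum|\varphi_l|$. Then $G-v$ is a power series in $v,\bar v$ with coefficients in $\W$. Let $m_d$ be the sum of the norms of its coefficients of degree $d$. By the positivity above, we can compute these sums by setting $\nu=\bar\nu=t$ in $e^L$ and $\partial_{\bar\nu}L$:
\[
\sum_{d\ge0}m_dt^d=\frac{\sec(\sqrt2t)+\sqrt2\tan(\sqrt2t)}4=\tfrac14+\tfrac12t+\tfrac14t^2+\tfrac13t^3+\tfrac5{24}t^4+\tfrac4{15}t^5+\tfrac{61}{360}t^6+\cdots.
\]
The $d$-th Taylor coefficient of $\sec+\tan$ is $2(2/\pi)^{d+1}\sum_{l\in\mathbb Z}(4l+1)^{-d-1}$ for $d\ge1$. So $m_d\le0.501(2\sqrt2/\pi)^{d+1}$ for $d\ge7$, and therefore
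\begin{equation}\label{tail}
m_d\le0.22\qquad\text{for all }d\ge6 .
\end{equation}

\step2 We now locate the orbit and expand $G$ around it. Let $v_0=0.171$ and $t=0.172$.

\begin{lem}\label{L4}
The orbit from Theorem \ref{T1} corresponds to a solution $v_*\in\W$ of \eqref{veq} with $\|v_*-v_0\|\le0.001$.
\end{lem}

{\it Proof.} At $v=v_0$ we have $G_5=0.000304-0.000420E+0.000006\bar E$, up to $10^{-6}$ in each coefficient. By \eqref{tail}, the remaining terms of $G$ have norm below $10^{-5}$. So $\|G\|<0.00075$ at $v_0$. On the ball $\|v\|\le t$, the map $v\mapsto G-\frac32v$ has Lipschitz constant at most $\sum_{d\ge2}dm_dt^{d-1}<0.13$.

With $v=v_0+\delta$, equation \eqref{veq} reads
\[
\delta=\big(-i\partial_x-\tfrac32\big)^{-1}\big(G-\tfrac32\delta\big).
\]
The inverse operator has norm $\frac23$ on $\W$. The right-hand side is thus a contraction of the ball $\|\delta\|\le0.001$ into itself. Let $v_*$ be the resulting solution. It satisfies $\|v_*'\|=\|G\|\le0.003$.

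It remains to check that $v_*$ is admissible. The first reflection in Step 4 of Section \ref{S2} acts by $v(x)\mapsto\overline{v(-x)}$, and this preserves the ball. So $v_*(0)=v_*(\hp)$ is real, which means that $q(0)=p(\hp)=0$. Both $p-iq=2v_*e^{-ix}$ and $Q-iP=2(v_*+iv_*')e^{-ix}$ are within $0.008$ of $0.342e^{-ix}$. Hence $P,Q<1$. Also $p,Q>0$ on $[0,\qp]$, and $q,P>0$ on $[\qp,\hp]$. Now \eqref{id} and $P(0)=Q(\hp)=0$ show that $P,Q\ge0$ on all of $[0,\hp]$.
\qed

For $\eta=v-v_*$ we obtain
\[
\eta'=i\sum_{j+k\ge1}g_{jk}\,\eta^j\bar\eta^k,\qquad g_{jk}=\frac{\partial_v^j\partial_{\bar v}^kG}{j!\,k!}\Big|_{v=v_*}\in\W.
\]
Let $g^0_{jk}$ be the corresponding coefficients of \eqref{G5} at $v_0$, rounded to four decimal places. For instance, $g_{21}^0$ is the rounded value of $\frac14-\frac38v_0+v_0^2$. They are
\begin{equation}\label{tab}
\begin{aligned}
g^0_{10}&=1.4704-0.0001E+0.0001\bar E,\qquad & g^0_{01}&=-0.0370-0.0074E,\\
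g^0_{20}&=0.0398+0.0010\bar E, & g^0_{11}&=-0.1814-0.0017E,\\
g^0_{02}&=-0.0046-0.0434E, & g^0_{30}&=0.0049+0.0023\bar E,\\
g^0_{21}&=0.2151, & g^0_{12}&=-0.0495-0.0146E,\\
g^0_{03}&=-0.0860E.
\end{aligned}
\end{equation}
The error $\varepsilon_n=\sum_{j+k=n}\|g_{jk}-g^0_{jk}\|$ comes from moving the base point, from the terms of degree at least six, and from rounding. For $n=1,2,3$ this gives
\[
\varepsilon_n\le\sum_{d=n+1}^5m_d\binom dn\big(t^{d-n}-v_0^{d-n}\big)+0.22\sum_{d\ge6}\binom dnt^{d-n}+0.0003 .
\]
The infinite sum is evaluated using $\sum_{d\ge n}\binom dnt^{d-n}=(1-t)^{-n-1}$, and we find
\begin{equation}\label{err}
\begin{aligned}
\varepsilon_1&\le0.00095+0.00025+0.0003=0.0015,\\
\varepsilon_2&\le0.0017+0.0038+0.0003<0.006,\\
\varepsilon_3&\le0.0018+0.0317+0.0003<0.034 .
\end{aligned}
\end{equation}
In particular, $\|g_{10}-1.4704\|\le0.0017$ and $\|g_{01}\|\le0.046$. The sums $S_n=\sum_{j+k=n}\|g_{jk}\|$ satisfy $S_2\le0.278$ and $S_3\le0.407$.

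\step3 We next compute the normal form.

\begin{lem}\label{L5}
A $\hp$-periodic change of variables near $v_*$ transforms \eqref{veq} into
\[
\chi'=i\chi(\omega+\tau|\chi|^2)+O(|\chi|^4),
\]
with constants $\omega\in[1.467,1.474]$ and ${\rm Re}\,\tau>0.05$.
\end{lem}

{\it Proof.} The substitution $\eta=\zeta+b\bar\zeta$ turns the linear part into $\zeta'=ia\zeta$, with $a=g_{10}+g_{01}\bar b$, provided that
\[
b=(-i\partial_x-2.9408)^{-1}\big[g_{01}+(g_{10}+\bar g_{10}-2.9408)b+\bar g_{01}b^2\big].
\]
The inverse operator divides the constant mode by a number of modulus greater than $2.94$, and every other mode by a number of modulus greater than $1.05$. On the ball $\|b\|\le0.022$, the right-hand side thus has norm at most
\[
\frac{0.037}{2.94}+\frac{0.0074+0.0015+0.0034\cdot0.022+0.046\cdot0.022^2}{1.05}<0.022
\]
and Lipschitz constant below $0.01$. So there is a solution $b$ in this ball, and then $\|a-1.4704\|\le0.003$.

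Let $\omega$ be the mean of $a$. Let $\sigma$ be the mean-zero primitive of $a-\omega$, so that $\|\sigma\|<0.001$, and put $\zeta=e^{i\sigma}\xi$. We obtain
\[
\xi'=i\Big(\omega\xi+\sum_{j+k\ge2}h_{jk}\,\xi^j\bar\xi^k\Big).
\]
Since $\Pi$ preserves area, $\omega$ is real. Hence $\omega\in[1.467,1.474]$.

If $N=\sum_{j+k\ge2}g_{jk}\eta^j\bar\eta^k$, then the new nonlinear part is
\[
\frac{e^{-i\sigma}(N+b\bar N)}{1-|b|^2},\qquad\text{evaluated at }\ \eta=e^{i\sigma}\xi+be^{-i\bar\sigma}\bar\xi .
\]
Expand this in powers of $b,\bar b,\sigma,\bar\sigma$. The term of order zero is $N$, and estimating the others in norm gives
\[
\sum_{j+k=n}\|h_{jk}-g_{jk}\|\le S_n\Big(e^{0.001(n+1)}\,\frac{1.022^n}{0.978}-1\Big).
\]
This is less than $0.020$ for $n=2$ and less than $0.040$ for $n=3$. Together with \eqref{tab} and \eqref{err}, it yields
\begin{equation}\label{hb}
\|h_{20}\|\le0.067,\qquad\|h_{11}\|\le0.21,\qquad\|h_{02}\|\le0.074,\qquad\|h_{21}-0.2151\|\le0.074 .
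\end{equation}

The quadratic terms are removed by $\xi=\chi+s_{20}\chi^2+s_{11}\chi\bar\chi+s_{02}\bar\chi^2$. Here the $l$-th Fourier coefficient of $s_{jk}$ is that of $h_{jk}$ divided by $4l+(j-k-1)\omega$. Since $|4l\pm\omega|\ge1.46$ and $|4l-3\omega|\ge0.4$ for all $l\in\mathbb Z$,
\[
\|s_{20}\|\le\frac{\|h_{20}\|}{1.46},\qquad\|s_{11}\|\le\frac{\|h_{11}\|}{1.46},\qquad\|s_{02}\|\le\frac{\|h_{02}\|}{0.4}.
\]
After this substitution, the coefficient of $i\chi^2\bar\chi$ is
\[
h_{21}+2h_{20}s_{11}+h_{11}(s_{20}+\bar s_{11})+2h_{02}\bar s_{02}.
\]
Let $\tau$ be its mean. Neither $2\omega$ nor $4\omega$ lies in $4\mathbb Z$, so a cubic substitution of the same kind removes all cubic terms except $i\tau\chi^2\bar\chi$. Finally, \eqref{hb} gives
\[
{\rm Re}\,\tau\ge0.2151-0.074-\frac{3\cdot0.067\cdot0.21+0.21^2}{1.46}-\frac{2\cdot0.074^2}{0.4}>0.05 .
\]
\qed

Thus for the 1-1-1 flow, $\Pi(\chi)=e^{i\pi\omega}\chi(1+i\pi\tau|\chi|^2)+O(|\chi|^4)$ with $\tau\ne0$. None of $\omega,2\omega,3\omega,4\omega$ is an even integer, so the hypotheses of Theorem \ref{KAM} hold.

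\step4 Now let $(A,B,C)$ range over $\Pc$. By Section \ref{S2}, the map $\Pi$ and its fixed point depend analytically on the parameters, and the eigenvalues of $D\Pi$ are never real. So the eigenvalue $\lambda$ with positive imaginary part, and a corresponding eigenvector, can be chosen analytically on all of $\Pc$. In the associated linear coordinate,
\[
\Pi(\xi)=\lambda\xi+\sum_{j+k\ge2}a_{jk}\,\xi^j\bar\xi^k
\]
with $a_{jk}$ analytic in the parameters. If $\lambda^3\ne1$ and $\lambda^4\ne1$, then $\Pi$ has the normal form in Theorem \ref{KAM}, with $\gamma$ given by the standard formula
\[
\gamma=a_{21}+\frac{(1-2\lambda)a_{20}a_{11}}{\lambda^2-\lambda}+\frac{|a_{11}|^2}{1-\bar\lambda}+\frac{2|a_{02}|^2}{\lambda^2-\bar\lambda}.
\]
Whether $\gamma$ vanishes does not depend on the choice of normalizing coordinate. The product $(\lambda^3-1)\gamma$ extends analytically to $\Pc$, and so does
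\[
F=\big|(\lambda^4-1)(\lambda^3-1)^2\gamma\big|^2 .
\]
Theorem \ref{KAM} applies wherever $F\ne0$, and $F(1,1,1)\ne0$ by Step 3. Since $\Pc$ is convex, the zero set of $F$ has measure zero.

\step5 Assume that $F\ne0$, and apply Theorem \ref{KAM} in a small neighborhood of $(p_0,0)$. For $s\in\mathcal C$, let $D_s$ be the closed disc bounded by $\Psi(\T\times\{s\})$. Then $\Pi(D_s)=D_s$, so $D_s$ is invariant under the return map $\Pi^2$. The orbits through $D_s$ therefore fill an invariant solid torus close to the periodic orbit. On its lift we have $|p|,|q|<\hp$, and hence $\dot x=U>0$. This proves (i).

To prove (ii), define a function on the section $\{x=0\}$ by
\[
w_0(p,q)=\big|\{s\in\mathcal C\,|\,(p,q)\in D_s\}\big| .
\]
It is invariant under $\Pi$. We may assume that $s=0$ gives the inner boundary of the annulus. Then $w_0=|\mathcal C\cap[s,1]|$ on $\Psi(\T\times\{s\})$, while $w_0=|\mathcal C|>0$ in the region enclosed by the annulus and $w_0=0$ outside it. Since $\Psi$ is a $C^1$ embedding, $w_0$ is Lipschitz.

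Extend $w_0$ to be constant along the orbits in the tubes, and zero elsewhere. We obtain a Lipschitz function $w\ge0$ on $\T^3$ with $u\cdot\nabla w=0$. It is supported in $\{|p|,|q|<\hp\}$, where $u_1=U>0$, so $m=\int u_1w>0$. Moreover, $pw$ and $qw$ are well-defined Lipschitz functions on $\T^3$. As $\nabla\cdot u=0$, we get
\[
\int_{\T^3}u_2w=-\int_{\T^3}u\cdot\nabla(pw)=0,\qquad\int_{\T^3}u_3w=\int_{\T^3}u\cdot\nabla(qw)=0 .
\]
\qed

\section{Proof of Proposition \ref{P1}}

First let $A=0$. Then $k=B\cos x+C\sin y$ is conserved and $\dot z=k$. For $|k|<B-C$, the part of the level set with $0<x<\pi$ is an invariant torus on which $\dot y=B\sin x>0$. The return map to $\{y=0\}$ is
\[
(k,z)\mapsto\big(k,z+k\,\ell(k)\big),\qquad\ell(k)=\int_0^{2\pi}\frac{dy}{\sqrt{B^2-(k-C\sin y)^2}}.
\]
Since $\ell(0)>0$, this is a twist map on an annulus around $k=0$.

For small $A>0$, the return map is a small analytic perturbation of this map. Let $\alpha=u_1dx+u_2dy+u_3dz$. Since $\nabla\times u=u$, the form $d\alpha$ is the flux form of $u$. It vanishes on surfaces made of orbits, so the integral of $\alpha$ over a closed curve in the section equals the integral over its image. As $d\alpha$ is an area form on the section, each simple closed curve going around the annulus must meet its image.

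Moser's twist theorem \cite{M} states that a sufficiently small smooth perturbation of a twist map with this intersection property has an invariant curve near a circle $\{k={\rm const}\}$. The orbits through this curve form an invariant torus. Its lift to $\R^3$ lies in $\{0<x<\pi\}$ and separates $\{x\le0\}$ from $\{x\ge\pi\}$. No solution can cross this surface or its translates by $(2\pi j,0,0)$, $j\in\mathbb Z$. Hence $x(t)$ is bounded.
\qed

\end{document}
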